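\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Flat deformations and maximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feigin and Odesskii used theta functions to construct a flat deformation of the commutative algebra with relations $x_ix_{i+1}\cdots x_{i+k-1}=0$. We show that, after a rescaling of the generators, their relations are the homogeneous components of the maximal minors of one $k\times(k+1)$ matrix. This gives a closed formula for the relations and a short proof of their theorem which uses no theory of theta functions.
\end{abstract}

\tableofcontents

\section{Introduction}

A deformation of a graded algebra is flat if it preserves the dimensions of the graded components. In this paper we consider the commutative algebra with generators $x_i$, $i\in\Z$, and relations $x_ix_{i+1}\cdots x_{i+k-1}=0$, where $k\geq2$ is fixed. A flat deformation of it was found by Feigin and Odesskii \cite[Theorems 5.1, 5.2]{FO}. Our aim is an elementary proof of their result for all $k$.

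\subsection{The quadratic case}

For $k=2$ the deformed relations are
\begin{equation}\label{quad}
\sum_{\alpha\in\Z}(-1)^{\alpha}q^{\frac{\alpha(3\alpha-1)}{2}}x_{i+3\alpha}x_{i+1-3\alpha}=0,\qquad i\in\Z.
\end{equation}
If $q\neq0$, the substitution $x_n\to q^{-n^2/12}x_n$ removes $q$ from them. So let $q=1$. The theta series diverge at this value, but the relations still make sense. Put $G_a=\sum_{n\equiv a \bmod 6}x_nt^n$. Up to sign, the left sides of (\ref{quad}) are the coefficients of the powers of $t$ in the three $2\times2$ minors of
$$\begin{pmatrix}G_0&G_4&G_2\\ G_3&G_1&G_5\end{pmatrix}.$$
Here the row containing $x_n$ is given by $n$ modulo $2$, and the column by $n$ modulo $3$. To prove flatness one needs linear relations between the relations (\ref{quad}). We get them by repeating a row and expanding the resulting zero determinant. For general $k$ we replace the moduli $2,3$ by $k,k+1$.

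\subsection{Relations given by theta functions}

Let $|q|<1$. Define
\begin{equation}\label{fnk}
\begin{gathered}
g(z)=\sum_{\beta\in\Z}(-1)^{\beta}q^{\frac{\beta(\beta-1)}{2}}z^{\beta},\\
f_{n,k}(z_1,\dots,z_n)=(-1)^n\sum_{\sigma\in S_n}\prod_{a=1}^n
\frac{g\big(z_{\sigma(1)}^{-1}\cdots z_{\sigma(a-1)}^{-1}z_{\sigma(a)}^{k}\big)}{g\big(z_{\sigma(1)}^{-1}\cdots z_{\sigma(a)}^{-1}\big)}.
\end{gathered}
\end{equation}
The theorem of Feigin and Odesskii says that $f_{k,k}$ is a homogeneous Laurent series, and that the relations with this generating function define a flat deformation. The precise statement is Theorem 5.1 below.

The only earlier proof known to us is the original one. It shows by induction that the poles of $f_{n,k}$ cancel, using quasi-periodicity, values at torsion points, division by a product of theta functions, and divergence of certain Laurent series. A functional equation for $f_{k,k}$ is then deduced. Flatness is obtained from it by rewriting in an auxiliary algebra and by semi-continuity.

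We go in the opposite direction. We write down the relations explicitly and prove flatness for them. Their generating function is visibly holomorphic, and setting some variables equal to $1$ shows that it is a multiple of $f_{k,k}$. The poles of (\ref{fnk}) never have to be examined.

\subsection{Connections with determinantal ideals and Gr\"obner bases}

Several ideas come from \cite{FO}: the functional realization, the rescaling of $x_n$ by a power of $q$ quadratic in $n$, and the principle that flatness follows once the linear relations between relations are deformed. The recurrence for $f_{n,k}$ and the behaviour of these functions at $z_n=1$ are also noted there.

The linear relations between maximal minors of a $k\times(k+1)$ matrix are classical; they form the easy part of the Hilbert--Burch theorem \cite[Section 20.4]{E}. The proof of Theorem 4.1 is Buchberger's argument, with his coprime and chain criteria \cite[Chapter 2]{CLO}, written out for our case. Coefficients of minors of matrices depending on a variable $t$ were studied by Sottile and Sturmfels \cite{SS}, and by Ko\v{s}ir and Sethuraman \cite{KS}, who proved that the coefficients of a square determinant form a Gr\"obner basis. Linshaw and Song \cite{LS} constructed standard monomial bases for arc spaces of determinantal varieties. As far as we know, the link between such ideals and the algebras of \cite{FO} is new. Our proofs do not use any result of the works cited here.

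\subsection{Plan of the paper and main results}

In Section 2 we fix notation and define flatness.

In Section 3 we define the relations by means of determinants and find the linear relations between them (Lemma 3.2).

In Section 4 we prove flatness for every $q\in\C$, with an explicit monomial basis (Theorem 4.1). The case $k=2$ gives \cite[Theorem 5.1]{FO}.

In Section 5 we identify our relations with those defined by $f_{k,k}$ (Lemma 5.1) and obtain \cite[Theorem 5.2]{FO} (Theorem 5.1).

In Section 6 we make some further comments, which are not needed for these proofs.

\section{Notations and conventions}

{\bf Algebra $A$.} The degree of a monomial $x_{n_1}\cdots x_{n_l}$ is the pair $(n_1+\dots+n_l,\,l)$. Since a monomial has finitely many divisors, arbitrary infinite linear combinations of monomials over $\C$ form a commutative algebra $\hat A$. Let $A_{d,l}$ consist of the combinations of monomials of degree $(d,l)$, and let $A=\oplus_{d,l}A_{d,l}\subset\hat A$. As in \cite{FO}, the ideal generated by homogeneous elements $y_i$ includes the infinite sums $\sum p_iy_i$, $p_i\in A$, which lie in $A$. Put
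$$m_i=x_ix_{i+1}\cdots x_{i+k-1},$$
and let $I_0$ be the ideal generated by all $m_i$. A monomial is {\em standard} if no $m_i$ divides it.

\medskip
{\bf Cut-offs and flatness.} Let $J\subset\Z$ be a nonempty interval which is bounded above. Setting $x_n=0$ for $n\notin J$ maps $A$ onto the polynomial algebra $R_J=\C[x_n,\ n\in J]$, whose graded components are finite dimensional. We write $R_J/I$ for its quotient by the image of an ideal $I\subset A$. A deformation $A/I$ of $A/I_0$ is {\em flat} if $R_J/I$ and $R_J/I_0$ have the same graded dimensions for $J=(-\infty,N]$, $N\gg0$. This holds if the standard monomials of $R_J$ form a basis of $R_J/I$ for every $J$, which is what we shall prove.

\medskip
{\bf Weights.} The weight of a monomial is
$$w(x_{n_1}\cdots x_{n_l})=\frac{n_1^2+\dots+n_l^2}{2k(k+1)}.$$
We have $w(uv)=w(u)+w(v)$. We call $u$ {\em heavier} than $v$ if $w(u)>w(v)$. Expanding the squares gives
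\begin{equation}\label{wt}
w(x_{j+k\beta}\,m_{j+1-\beta})=w(x_jm_{j+1})+\frac{\beta(\beta-1)}{2},\qquad j,\beta\in\Z.
\end{equation}

{\bf Functional realization.} The formula
$$\psi(x_{n_1}\cdots x_{n_l})=\sum_{\sigma\in S_l}z_{\sigma(1)}^{n_1}\cdots z_{\sigma(l)}^{n_l}$$
identifies $A_{d,l}$ with the space of symmetric formal Laurent series in $z_1,\dots,z_l$ which are homogeneous of degree $d$. For $y\in A_{d,l}$ it gives
\begin{equation}\label{prod}
\psi(x_ny)=\sum_{a=1}^{l+1}z_a^n\,\psi(y)(z_1,\dots,\widehat{z_a},\dots,z_{l+1}).
\end{equation}

\section{Determinantal realization}

For $r,s,i\in\Z$ define elements of $\hat A$ by
$$X_{r,s}=\sum_{\substack{n\equiv r \bmod k\\ n\equiv s \bmod (k+1)}}x_n,\qquad\qquad D_i=\det\,(X_{r,s})_{i\leq r,s\leq i+k-1}.$$
Since $X_{r+k,s}=X_{r,s}=X_{r,s+k+1}$, the $D_i$ are, up to sign, the maximal minors of a $k\times(k+1)$ matrix. Let $Y_i\in A$ be the homogeneous component of $D_i$ which has the same degree as $m_i$.

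The terms of $D_i$ are
\begin{equation}\label{terms}
\operatorname{sign}(\sigma)\prod_{r=i}^{i+k-1}x_{n_r},\qquad n_r\equiv r \bmod k,\quad n_r\equiv\sigma(r) \bmod (k+1),
\end{equation}
where $\sigma$ is a permutation of $\{i,\dots,i+k-1\}$. The indices $n_r$ are distinct, and the monomial determines both the $n_r$ and $\sigma$. Hence
$$Y_i=\sum_u\varepsilon(u)\,u,\qquad \varepsilon(u)=\pm1,\quad\varepsilon(m_i)=1,$$
where $u$ runs over the monomials in (\ref{terms}) with $\sum n_r=\sum r$.

\medskip
{\bf Lemma 3.1.} Let $u$ be a monomial of $Y_i$.

(a) It contains an index $\leq i$ and an index $\geq i+k-1$.

(b) If $u\neq m_i$, then $w(u)-w(m_i)$ is a positive integer.

\medskip
{\bf Proof.} List the indices of $u$ in increasing order as $r+e_r$, $i\leq r\leq i+k-1$. They are distinct, so $e_i\leq\dots\leq e_{i+k-1}$. Since $\sum e_r=0$, we get (a). We also get $k\sum re_r=\sum_{r<s}(s-r)(e_s-e_r)\geq0$. Therefore
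$$\Delta=\sum(r+e_r)^2-\sum r^2\geq\sum e_r^2>0\qquad\text{if }u\neq m_i.$$
Let $p$ be $k$ or $k+1$. By (\ref{terms}), the indices can also be listed as $r+pc_r$ with $c_r\in\Z$ and $\sum c_r=0$. Then $\sum c_r^2$ is even, so $\Delta=2p\sum rc_r+p^2\sum c_r^2$ is divisible by $2p$. Thus $2k(k+1)$ divides $\Delta$. $\Box$

\medskip
{\bf Definition 3.1.} For $q\in\C$ let $I_q\subset A$ be the ideal generated by
\begin{equation}\label{y}
y_i=\sum_u\varepsilon(u)\,q^{w(u)-w(m_i)}\,u,\qquad i\in\Z,
\end{equation}
where $u$ runs over the monomials of $Y_i$.

\medskip
By Lemma 3.1, $y_i$ equals $m_i$ plus a combination of heavier monomials, and $y_i=m_i$ at $q=0$.

\medskip
{\bf Example 3.1.} For $k=2$ the monomials of $Y_i$ are $x_{i+3\alpha}x_{i+1-3\alpha}$, with sign $(-1)^\alpha$ and $w(u)-w(m_i)=\alpha(3\alpha-1)/2$. So $y_i$ is the left side of (\ref{quad}). For $k=3$ we have
$$y_{-1}=x_{-1}x_0x_1-q(x_{-4}x_1x_3+x_{-3}x_{-1}x_4)-q^2x_{-5}x_0x_5+\dots$$

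{\bf Lemma 3.2.} For all $j\in\Z$ and $q\in\C$,
\begin{equation}\label{syz}
\sum_{\beta\in\Z}(-1)^{\beta}q^{\frac{\beta(\beta-1)}{2}}x_{j+k\beta}\,y_{j+1-\beta}=0.
\end{equation}

{\bf Proof.} The first and last rows of the matrix $(X_{r,s})_{j\leq r,s\leq j+k}$ are equal. Expand its determinant along the first row. In the minor complementary to $X_{j,s}$, move the first $s-j$ rows and the first $s-j$ columns to the end. This does not change the minor, and by periodicity it produces the matrix of $D_{s+1}$. Hence
\begin{equation}\label{lap}
\sum_{s=j}^{j+k}(-1)^sX_{j,s}D_{s+1}=0.
\end{equation}

The matrices of $D_i$ and $D_{i+k+1}$ differ by a cyclic shift of the $k$ rows, so $(-1)^iD_i$ depends only on $i$ modulo $k+1$. By (\ref{terms}), the index sum of a monomial of $D_i$ is congruent to that of $m_i$ modulo $k(k+1)$. It is therefore the index sum of $m_s$ for some $s\equiv i \bmod (k+1)$. These two facts give
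$$(-1)^iD_i=\sum_{s\equiv i \bmod (k+1)}(-1)^sY_s.$$
So (\ref{lap}) reads $\sum_{s\in\Z}(-1)^sX_{j,s}Y_{s+1}=0$. Put $s=j-\beta$ and take the component which has the degree of $x_jm_{j+1}$. The sum $X_{j,j-\beta}$ contains $x_{j+k\beta}$, and this is its only term which contributes. We obtain
$$\sum_{\beta\in\Z}(-1)^\beta x_{j+k\beta}Y_{j+1-\beta}=0.$$
Multiply each monomial $v$ in this identity by $q^{w(v)-w(x_jm_{j+1})}$. By (\ref{wt}) the result is (\ref{syz}). $\Box$

\section{Flat deformations and monomial bases}

{\bf Theorem 4.1.} For every $q\in\C$ and every $J$, the standard monomials of $R_J$ form a basis of $R_J/I_q$. In particular, $A/I_q$ is a flat deformation of $A/I_0$.

\medskip
{\bf Proof.} We work in one graded component of $R_J$; it contains finitely many monomials. For such a monomial $v$ and an $m_i$ dividing it, put
$$[v,i]=\frac{v}{m_i}\,y_i=v+(\text{a combination of heavier monomials}).$$
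By Lemma 3.1(a), $y_i$ vanishes in $R_J$ whenever $m_i$ does. So the elements $[v,i]$ span the image of $I_q$ in our component.

We claim that for $i<j$ the difference $[v,i]-[v,j]$ is a combination of elements $[v',i']$ with $v'$ heavier than $v$. There are three cases.

\medskip
{\bf 1.} Let $j=i+1$. Then $v=tx_im_{i+1}$ for a monomial $t$, and (\ref{syz}) gives
$$[v,i]-[v,i+1]=t(x_{i+k}y_i-x_iy_{i+1})=\sum_{\beta\neq0,1}(-1)^{\beta}q^{\frac{\beta(\beta-1)}{2}}\,t\,x_{i+k\beta}\,y_{i+1-\beta}.$$
By (\ref{wt}), every nonzero term on the right has the required form.

{\bf 2.} Let $i+1<j<i+k$. Then $v$ is divisible by each of $m_i,m_{i+1},\dots,m_j$, and we apply the first case $j-i$ times.

{\bf 3.} Let $j\geq i+k$. Then $v=tm_im_j$ for a monomial $t$, and
$$[v,i]-[v,j]=t(y_i-m_i)\,y_j-t(y_j-m_j)\,y_i.$$
This has the required form by Lemma 3.1(b).

\medskip
Now choose one element $[v,i]$ for each nonstandard $v$. By the claim and descending induction on the weight, the chosen elements span the image of $I_q$. Together with the standard monomials they form a basis of our component, since they are obtained from the basis of all monomials by a unitriangular transformation. So the standard monomials form a basis of the quotient. $\Box$

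\section{Functional equations and theta functions}

Let $|q|<1$ and put $F(z_1,\dots,z_k)=\psi(y_1)$. This series is symmetric and homogeneous of degree $k(k+1)/2$. By (\ref{y}), its coefficient at $z_1^{n_1}\cdots z_k^{n_k}$ is either $0$ or $\pm q^{w(x_{n_1}\cdots x_{n_k})-w(m_1)}$. The exponent grows quadratically in $(n_1,\dots,n_k)$. Hence $F$, like $g$, converges absolutely and is holomorphic for nonzero values of the variables and $|q|<1$. The coefficient at $z_1z_2^2\cdots z_k^k$ is $1$, so $F$ is a nonzero function for each $q$.

\medskip
{\bf Lemma 5.1.} Let $c(q)=F(1,\dots,1)/k!$. Then $c(q)\neq0$ and $F=c(q)f_{k,k}$.

\medskip
{\bf Proof.} The shift $x_n\to x_{n+1}$ takes $X_{r,s}$ to $X_{r+1,s+1}$, and hence $Y_i$ to $Y_{i+1}$. It preserves the difference of weights of two monomials of the same degree, so it takes $y_i$ to $y_{i+1}$. Therefore
\begin{equation}\label{shift}
\psi(y_i)=(z_1\cdots z_k)^{i-1}F.
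\end{equation}
Apply $\psi$ to (\ref{syz}) with $j=0$. By (\ref{prod}) and (\ref{shift}) we get the functional equation
\begin{equation}\label{fe}
\sum_{a=1}^{k+1}g\Big(\frac{z_a^{k+1}}{z_1\cdots z_{k+1}}\Big)F(z_1,\dots,\widehat{z_a},\dots,z_{k+1})=0.
\end{equation}
By absolute convergence this is an identity of functions. For $0\leq n\leq k$ define
$$F_n(z_1,\dots,z_n)=\frac{F(z_1,\dots,z_n,1,\dots,1)}{(k-n)!},$$
so that $F_0=c(q)$ and $F_k=F$. Let $1\leq n\leq k$ and set $z_{n+1}=\dots=z_{k+1}=1$ in (\ref{fe}). The last $k+1-n$ terms become equal, and division by $(k+1-n)!$ gives
$$g\Big(\frac{1}{z_1\cdots z_n}\Big)F_n(z_1,\dots,z_n)=-\sum_{a=1}^{n}g\Big(\frac{z_a^{k+1}}{z_1\cdots z_n}\Big)F_{n-1}(z_1,\dots,\widehat{z_a},\dots,z_n).$$
The meromorphic functions $f_{n,k}$ satisfy the same recurrence, with $f_{0,k}=1$: group the terms of (\ref{fnk}) according to the value $a=\sigma(n)$. Since $g$ is not identically zero, induction gives $F_n=c(q)f_{n,k}$. In particular $F=c(q)f_{k,k}$, and $c(q)\neq0$ because $F\neq0$. $\Box$

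\medskip
{\bf Theorem 5.1} (Feigin--Odesskii). Let $k\geq2$ and $|q|<1$. The function $f_{k,k}$ is holomorphic on $(\C\setminus\{0\})^k$ and homogeneous of degree $k(k+1)/2$. Let $I\subset A$ be the ideal generated by
$$\psi^{-1}\big((z_1\cdots z_k)^{i-1}f_{k,k}\big),\qquad i\in\Z.$$
These generators depend holomorphically on $q$ and equal $x_ix_{i+1}\cdots x_{i+k-1}$ at $q=0$, and $A/I$ is a flat deformation of $A/I_0$.

\medskip
{\bf Proof.} By Lemma 5.1 we have $f_{k,k}=F/c(q)$, which is holomorphic and homogeneous. By (\ref{shift}) the generators are $y_i/c(q)$, where $c$ is holomorphic, has no zeros, and satisfies $c(0)=1$. So $I=I_q$, and Theorem 4.1 applies. $\Box$

\section{Conclusion and outlook}

The coefficients of $y_i$ lie in $\Z[q]$, and the proof of Theorem 4.1 never divides by a scalar. So its monomial basis is valid over any commutative ring and for any value of $q$ in it. It would be interesting to know whether the algebras in \cite[Conjecture 5.1]{FO} have a similar description in terms of a classical variety.

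The argument of Section 4 also gives the general flatness criterion of \cite[Theorems 4.1, 4.2]{FO}. We did not need this criterion, and record it for completeness.

\medskip
{\bf Remark 6.1.} Let now $y_i\in A$ be arbitrary homogeneous elements, each equal to $m_i$ plus a combination of heavier monomials, and let $J=(-\infty,N]$. For a given $j$ put $h_\beta=x_{j+k\beta}y_{j+1-\beta}$ and $v_\beta=x_{j+k\beta}m_{j+1-\beta}$. The quotient by the $y_i$ is flat if and only if, for every $j$, there are constants $b_\beta$ with
$$h_0-h_1=\sum_{\beta\neq0,1}b_\beta h_\beta.$$

Suppose these relations hold. The proof of Theorem 4.1 applies once we know that $y_i=0$ in $R_J$ whenever $i+k-1>N$. If this fails, choose such an $i$ and a monomial $u\in R_J$ of $y_i$ with $w(u)-w(m_i)$ minimal, and take $j=i-1$. The average index of $u$ exceeds $j$, so $j\in J$ and $x_ju$ is a monomial of $h_0$ in $R_J$. For $\beta\geq1$ we have $h_\beta=0$ in $R_J$. For $\beta<0$, all monomials of $h_\beta$ in $R_J$ are heavier than $x_ju$, by minimality and (\ref{wt}). So $x_ju$ cannot cancel, which is a contradiction.

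Conversely, suppose the quotient is flat. The nonstandard monomials with the degree of $v_0$ are the $v_\beta$, and they are distinct except that $v_0=v_1$. So the $h_\beta$ with $\beta\neq0$ and $v_\beta\neq0$ in $R_J$ are linearly independent. By flatness they form a basis of the image of the ideal in this degree. Expand $h_0$ in this basis. By triangularity, the coefficient of $h_1$ is $1$, and each coefficient is independent of $N$ for large $N$. Letting $N\to\infty$ gives the required relation.

\end{document}
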